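\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\one}[1]{\overset{1}{#1}}
\newcommand{\two}[1]{\overset{2}{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\partial}
\newcommand{\la}{\lambda}
\begin{document}

\begin{center}\LARGE\bf
Canonicity of B\"acklund transformation: dynamical $r$-matrices, open chains and non-ultralocal fields
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\noindent{\bf Abstract.} A B\"acklund transformation (BT) is constructed for Lax matrices whose $r$-matrix has the usual pole on the diagonal. The $r$-matrix may be dynamical, and neither its skew-symmetry nor a Yang--Baxter equation is used. The BT is defined as a Hamiltonian flow, which is then proved to be a meromorphic gauge transformation. The same argument gives canonical BTs for open chains of any rank with arbitrary integrable boundaries, and for field theories with a Maillet bracket. In the rational case these BTs are explicit, and canonicity is proved on every branch. In particular, the dressing transformation of the principal chiral model on a circle is canonical.
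\vskip1cm

In 1999 Sklyanin \cite{S1} proved that the two-parameter B\"acklund transformation (BT) of a $2\times2$ Lax matrix preserves the bracket
\begin{equation}
\{\one L(u),\two L(v)\}=[r_{12}(u-v),\one L(u)\two L(v)]
\label{quadratic}
\end{equation}
with $r_{12}(u)=\kappa\cP/u$, where $\cP$ is the permutation operator. Such results had previously been obtained model by model, starting with \cite{FM}. His second proof \cite{S2} applies to other solutions of the classical Yang--Baxter equation, provided a certain local canonical transformation is known to exist. Later work covers Gaudin models \cite{HKR,RZ}, Mumford systems \cite{KV} and, in the language of Hecke modifications, Hitchin systems \cite{LOZ}; see also \cite{HM} for the elliptic quadratic bracket.

Less is known about three other classes of models. For dynamical $r$-matrices, BTs have been built from the special features of each system, as in \cite{KS98,LOZ}. For open chains, Kuznetsov and Sklyanin \cite{KS07} treated the $BC$-type Toda lattice and suggested that other $sl(2)$ chains with boundaries should behave similarly. For non-ultralocal field theories BTs are classical \cite{ZM} and are still being studied \cite{DR}, but we know of no general proof that they preserve the Maillet bracket.

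The purpose of this paper is to treat the three classes by one argument. Zullo \cite{Z} showed that a canonical BT having the spectrality property of \cite{KS98} is a Hamiltonian flow in which the BT parameter serves as time. We argue in the opposite direction. We start from the flow, so that canonicity is automatic, and prove that it is a meromorphic gauge transformation. This last step is local in the spectral parameter and involves only the polar part of the $r$-matrix.

\medskip

Let $L(u)$ be an $N\times N$ matrix, holomorphic in a domain $U\subset\C$ outside a discrete set. Phase spaces are complex unless stated otherwise. We call a point $\xi=(v,\mu)$ of the spectral curve \emph{simple} if $L$ is regular at $v$ and $\mu$ is a simple eigenvalue of $L(v)$. The corresponding rank one projector $P(\xi)$ extends to a holomorphic spectral projector $P_\xi(u)$ of $L(u)$ for $u$ near $v$. For a projector $P$ and an integer $e$ we write $z^{eP}=1+(z^e-1)P$.

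Let $\sum e_\xi\,\xi$ be a locally finite integer combination of simple points. A meromorphic matrix $M(u)$ is a \emph{Darboux matrix} of $L$ with this divisor if, near every $\la\in U$,
\begin{equation}
M(u)=G(u)\prod_{\xi\ {\rm over}\ \la}(u-\la)^{e_\xi P_\xi(u)}
\label{darboux}
\end{equation}
with $G$ holomorphic and invertible. Then $\tilde L=MLM^{-1}=GLG^{-1}$ has no new singularities. Conversely, if $L(\la)$ has simple spectrum and $MLM^{-1}$ is regular at $\la$, then $M$ has the form \eqref{darboux}, because it is diagonal in holomorphic eigenbases of $L$ and $\tilde L$.

A rational Darboux matrix with $M(\infty)=1$ is given by the standard dressing formula \cite{ZM,FT}. Let the divisor be $\sum_{i=1}^m(\xi_i-\eta_i)$, lying over $2m$ distinct points $a_i,b_i$. Let $\psi_i$ be the right eigenvector at $\xi_i$ and $\chi_j$ the left eigenvector at $\eta_j$. By \eqref{darboux}, $M(a_i)\psi_i=0$, and the residue of $M$ at $b_j$ is a column times $\chi_j$. Hence
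\begin{equation}
M(u)=1-\sum_{i,j=1}^m\frac{\psi_i\,(C^{-1})_{ij}\,\chi_j}{u-b_j},
\qquad C_{ji}=\frac{\chi_j\psi_i}{a_i-b_j},
\label{dressing}
\end{equation}
whenever $C$ is invertible. For $N=2$ and $m=1$, the matrix $(u-b_1)M(u)$ is the one used in \cite{S1}.

\medskip

Suppose now that $L$ is defined on a finite-dimensional Poisson manifold and obeys the general $r$-matrix bracket of Babelon and Viallet \cite{BV},
\begin{equation}
\{\one L(u),\two L(v)\}=[R_{12}(u,v),\one L(u)]-[R_{21}(v,u),\two L(v)],
\label{general}
\end{equation}
where $R$ may depend on the dynamical variables. We write $R[a]=\tr_2(R_{12}\two a)$.

A matrix $A(u;\xi)$ depending on a simple point $\xi=(v,\mu)$ will be said to have \emph{integral poles} if, locally in all the variables and for all $u\in U$,
\begin{equation}
A(u;\xi)=\sum_j e_j\,\frac{\rho_j'(v)\,P(\rho_j\xi)}{u-\rho_j(v)}+\text{holomorphic}.
\label{poles}
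\end{equation}
Here the $e_j$ are integers, the $\rho_j(v)\in U$ form a locally finite family of non-dynamical holomorphic functions, and $\rho_j\xi$ is a simple point over $\rho_j(v)$ depending holomorphically on $\xi$. Our only assumption on $R$ is that
\begin{equation}
A(u;\xi)=f(v,\mu)^{-1}R(u,v)[P(\xi)]
\label{defA}
\end{equation}
has integral poles for some non-vanishing function $f$ of two complex variables. We choose $h(v,\mu)$ with $\dd h/\dd\mu=1/f$.

The assumption holds, with a single term in \eqref{poles}, if
\[
R_{12}(u,v)=\frac{\cP\,f(v,\two L(v))}{u-v}+\text{holomorphic}.
\]
The holomorphic part is arbitrary. It may be dynamical, as for the elliptic Calogero--Moser model \cite{S94}, and poles away from the diagonal can always be excluded by shrinking $U$. For linear brackets $f$ does not depend on $\mu$, and $h=\mu/f$. The bracket \eqref{quadratic} with $r\sim\kappa\cP/u$ corresponds to $R=\frac12(r\two L+\two Lr)$. In that case $R[P]=\mu\,r[P]$, so $f=\kappa\mu$ and $h=\kappa^{-1}\log\mu$.

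Take a smooth path $\gamma(t)=(v(t),\mu(t))$, $0\le t\le1$, of simple points, going from $\xi_1=(\la_1,\mu_1)$ to $\xi_2=(\la_2,\mu_2)$. We regard $v(t)$ as a number. The eigenvalue $\mu(t)$, being simple, is a function on a neighbourhood of the given phase point. Let ${\cal B}_\gamma$ be the evolution from $t=0$ to $t=1$ under
\begin{equation}
\dot F=\{F,h_t\},\qquad h_t=\dot v(t)\,h(v(t),\mu(t)).
\label{flow}
\end{equation}
It is defined whenever the trajectory exists up to $t=1$, in particular for all sufficiently short paths.

\medskip\noindent{\bf Theorem 1.} {\it The map ${\cal B}_\gamma$ is canonical. It sends $L$ to $MLM^{-1}$, where $M$ is a Darboux matrix on $U$ with divisor
\begin{equation}
\sum_j e_j\,(\rho_j\xi_1-\rho_j\xi_2).
\label{divisor}
\end{equation}
For short paths these transformations commute and have the spectrality property.}
\medskip

The proof rests on the following fact about Lax equations.

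\medskip\noindent{\bf Lemma.} {\it Let $\dd_tL=[A,L]$, where $A(u,t)=\dot v(t)A(u;\gamma(t))$ and $A(u;\xi)$ has integral poles with respect to $L(u,t)$. Let $M$ solve $\dd_tM=AM$, $M|_{t=0}=1$, for $u$ off the curves $v_j(t)=\rho_j(v(t))$. Then $M|_{t=1}$ extends to a Darboux matrix of $L(u,0)$ on $U$ with divisor \eqref{divisor}.}
\medskip

\noindent{\it Proof.} The spectral curve does not depend on $t$. For $u$ off the curves $v_j$, the propagator $M(u;t,s)$ from time $s$ to time $t$ is holomorphic and invertible, and it conjugates $L(u,s)$ into $L(u,t)$.

Fix $\la\in U$ and a time $t_0$. Let $\cal J$ be the finite set of those $j$ for which $v_j(t_0)=\la$. For $j\in\cal J$, let $P_j(u,t)$ be the spectral projector of $L(u,t)$ that continues the one at $\rho_j\gamma(t_0)$. Replacing $P_j(v_j(t),t)$ by $P_j(u,t)$ in a polar part changes it by a holomorphic term. So, by \eqref{poles},
\[
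B(u,t)=A(u,t)-\sum_{j\in\cal J}\frac{e_j\dot v_j(t)}{u-v_j(t)}\,P_j(u,t)
\]
is holomorphic for $u$ in a small disc about $\la$, and continuous for $t$ in a small interval about $t_0$. For $s,t$ in this interval put
\[
S=\prod_{j\in\cal J}\left(\frac{u-v_j(s)}{u-v_j(t)}\right)^{e_jP_j(u,s)},
\qquad G=M(u;t,s)\,S^{-1}.
\]
The projectors $P_j(u,s)$ commute with each other, and $MP_j(u,s)=P_j(u,t)M$. Therefore
\[
\dd_tG=AG-M\sum_{j\in\cal J}\frac{e_j\dot v_j(t)}{u-v_j(t)}P_j(u,s)\,S^{-1}=BG,
\qquad G|_{t=s}=1.
\]
This equation has no singularities, so $G$ is holomorphic and invertible in the whole disc. The curves $v_j$ are nowhere dense, so $GS$ is the unique meromorphic extension of $M(u;t,s)$. At $\la$ it has the form \eqref{darboux} for the divisor $\sum_je_j(\rho_j\gamma(s)-\rho_j\gamma(t))$.

Finitely many such intervals cover $[0,1]$, and it remains to check that divisors add under composition. Let $M=GS$, and let $M'=G'S'$ with $S'$ built from the projectors of $MLM^{-1}$. Then $M'M=G'GSS''$, where $S''=M^{-1}S'M$ is the same expression in the projectors of $L$. Thus the exponents add, and the intermediate points cancel. \hfill$\square$
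\medskip

\noindent{\it Proof of Theorem 1.} The map is canonical because it is a Hamiltonian flow. For a simple eigenvalue we have $\delta\mu=\tr P\,\delta L(v)$. Multiply \eqref{general} by $\two P$ and take $\tr_2$. The second commutator drops out because $[P,L(v)]=0$, and we obtain
\begin{equation}
\{L(u),h(\xi)\}=[A(u;\xi),L(u)].
\label{lax}
\end{equation}
Hence the flow preserves the spectral curve, $\gamma$ remains a path of simple points on it, and the Lemma gives the Darboux matrix.

Equation \eqref{lax} also shows that all the functions $h(\xi)$ are in involution. For short paths, therefore, the maps ${\cal B}_\gamma$ commute, and ${\cal B}_\gamma$ is the time one map of the Hamiltonian $\int_{\xi_1}^{\xi_2}h\,dv$. Its variation with $\la_2$ is generated by $h(\la_2,\mu_2)$. Thus the variable conjugate to the BT parameter comes from a point of the spectral curve, which is the spectrality property. \hfill$\square$

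\medskip

We turn to open chains. Let $r_{12}(u)=-r_{21}(-u)$ be a non-dynamical $r$-matrix, meromorphic in $\C$, with simple poles $\omega$ at which
\[
\operatorname*{res}_{u=\omega}r(u)[a]=I_\omega aI_\omega^{-1},\qquad I_0=1.
\]
Skew-symmetry gives $I_{-\omega}\propto I_\omega^{-1}$, where $\propto$ denotes equality up to a scalar. The XXX, XXZ and XYZ $r$-matrices are of this kind, and so is Belavin's elliptic one for any $N$. One only has to rescale $r$ and add an odd scalar term, and the latter affects none of the brackets below.

Let $\sigma$ be either the identity or the involution $g\mapsto(g^\top)^{-1}$. Its differential $\sigma_*$ is $a\mapsto a$ or $a\mapsto-a^\top$, and we put $\epsilon=1$ or $\epsilon=-1$ accordingly. The chain consists of mutually Poisson commuting matrices $\ell_1,\dots,\ell_n$, with $n\ge1$, and $K_-,K_+$. The $\ell_k$ obey \eqref{quadratic}, and the $K_\pm$ obey the classical reflection algebra \cite{S87}. We write both brackets contracted with an arbitrary matrix $a$:
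\begin{align}
\tr_2\bigl(\{\one\ell(u),\two\ell(v)\}\,\two\ell(v)^{-1}\two a\bigr)
&=r(u-v)[a]\,\ell(u)-\ell(u)\,r(u-v)[\ell(v)^{-1}a\ell(v)],
\label{bulk}\\
\tr_2\bigl(\{\one K_\pm(u),\two K_\pm(v)\}\,\two K_\pm(v)^{-1}\two a\bigr)
&=\mp\bigl({\cal A}(u)K_\pm(u)-K_\pm(u)\,\sigma_*{\cal A}(-u)\bigr),
\label{boundary}
\end{align}
where
\[
{\cal A}(u)=r(u-v)[a]-r(u+v)\bigl[\sigma_*(K_\pm(v)^{-1}aK_\pm(v))\bigr].
\]
The $K_\pm$ may be dynamical. If they are numerical, \eqref{boundary} is the classical reflection equation, and we allow any generically invertible solution of it.

Define the double-row monodromy matrices
\[
L_0(u)=K_-(u)\,\sigma(T(-u))^{-1}K_+(u)^{-1}\,T(u),\qquad
L_k=\ell_kL_{k-1}\ell_k^{-1},
\]
where $T=\ell_n\cdots\ell_1$. They share one spectral curve. We use only simple points $(v,\mu)$ for which all the $\ell_k$ and $K_\pm$ are regular and invertible at $\pm v+\omega$.

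The left-hand sides of \eqref{bulk} and \eqref{boundary} have no poles at $u=v+\omega$ or $u=-v$. Since $a$ is arbitrary, the vanishing of the residues on the right gives
\begin{gather*}
\ell_k(v+\omega)\propto I_\omega\ell_k(v)I_\omega^{-1},\qquad
K_\pm(v+\omega)\propto I_\omega K_\pm(v)\sigma(I_\omega),\\
\sigma(K_\pm(-v))\propto K_\pm(v)^{-1}.
\end{gather*}
Consequently
\begin{equation}
L_k(v+\omega)\propto I_\omega L_k(v)I_\omega^{-1},\qquad
\sigma(L_0(-v))\propto K_-(v)^{-1}L_0(v)^{-1}K_-(v).
\label{symmetry}
\end{equation}
So each simple point $\xi$ over $v$ has a reflection $\bar\xi$ over $-v$, both have translates by every $\omega$, and all these points are simple.

\medskip\noindent{\bf Theorem 2.} {\it
{\rm(a)} The flow \eqref{flow} with $h=\log\mu$ is a canonical transformation of the open chain. It acts by
\begin{equation}
\begin{gathered}
\tilde\ell_k=M_k\ell_kM_{k-1}^{-1},\\
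\tilde K_-=M_0(u)K_-\,\sigma(M_0(-u))^{-1},\qquad
\tilde K_+=M_n(u)K_+\,\sigma(M_n(-u))^{-1}.
\end{gathered}
\label{gauge}
\end{equation}
Here $M_k$ is a Darboux matrix of $L_k$ on $\C$, whose divisor is the sum of all translates of
\begin{equation}
\xi_1-\xi_2+\epsilon(\bar\xi_1-\bar\xi_2).
\label{opendivisor}
\end{equation}
{\rm(b)} Let $r=\cP/u$ and let the $\ell_k$ be polynomials in $u$. Take any simple points $\xi_1,\xi_2$ with $\pm\la_1,\pm\la_2$ distinct. Define $M_k$ by \eqref{dressing} with $m=2$, using the divisor \eqref{opendivisor} and the eigenvectors of $L_k$. Whenever all the matrices $C$ are invertible, the matrices \eqref{gauge} obey the same Poisson brackets as the original ones. The $\tilde\ell_k$ are polynomials of the same degrees, and numerical boundary matrices are unchanged.}
\medskip

\noindent{\it Proof.} Let $P_k=P_k(\xi)$ be the projector of $L_k(v)$, and put $Q_k=\epsilon P_k(\bar\xi)$. By \eqref{symmetry} and the definition of $L_k$,
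\begin{gather*}
P_k=\ell_k(v)P_{k-1}\ell_k(v)^{-1},\qquad Q_k=\ell_k(-v)Q_{k-1}\ell_k(-v)^{-1},\\
Q_0=\sigma_*(K_-(v)^{-1}P_0K_-(v)),\qquad Q_n=\sigma_*(K_+(v)^{-1}P_nK_+(v)).
\end{gather*}
The last equality follows from the others because $K_-(v)\sigma(T(-v))^{-1}=L_0(v)T(v)^{-1}K_+(v)$ and $L_0(v)$ commutes with $P_0$. Expanding $\delta h=\tr(P_0\,\delta L_0L_0^{-1})$ factor by factor, we find
\begin{align*}
\delta h={}&\sum_{k=1}^n\tr\bigl(P_k\,\delta\ell_k(v)\ell_k(v)^{-1}-Q_k\,\delta\ell_k(-v)\ell_k(-v)^{-1}\bigr)\\
&+\tr\bigl(P_0\,\delta K_-(v)K_-(v)^{-1}-P_n\,\delta K_+(v)K_+(v)^{-1}\bigr).
\end{align*}
Put $A_k(u)=r(u-v)[P_k]-r(u+v)[Q_k]$. Then \eqref{bulk} and \eqref{boundary} give
\begin{equation}
\begin{aligned}
\{\ell_k,h\}&=A_k\ell_k-\ell_kA_{k-1},\\
\{K_-,h\}&=A_0(u)K_--K_-\,\sigma_*A_0(-u),\\
\{K_+,h\}&=A_n(u)K_+-K_+\,\sigma_*A_n(-u).
\end{aligned}
\label{openlax}
\end{equation}
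(Lax pairs of this type for open chains appear in \cite{AD}.) It follows that $\{L_k,h\}=[A_k,L_k]$.

By \eqref{symmetry}, $A_k$ has integral poles. Those at $\rho(v)=v+\omega$ have $e=1$. Those at $\rho(v)=-v+\omega$ have $\rho'=-1$ and $e=\epsilon$. The Lemma now gives the matrices $M_k$, and \eqref{openlax} integrates to \eqref{gauge}. This proves (a).

For (b) we may take the phase space of each $\ell_k$ to be the space of all polynomial matrices of degree at most $d$, with $d\ge3$ large enough. Indeed, every polynomial realization of \eqref{quadratic} is a Poisson map into such a space. We may also take the boundary phase spaces to be connected. Let $\cZ$ be the manifold of admissible triples (phase point, $\xi_1$, $\xi_2$). The phase point and $\la_1,\la_2$ serve as local coordinates on it.

We claim that $\cZ$ is connected. Its dense subset where $L_0(\la_1)$ and $L_0(\la_2)$ have simple spectrum is an $N^2$-sheeted covering. The base is the complement of an analytic hypersurface, hence connected. Now vary $\ell_1$ while keeping $\ell_1(-\la_1)$ and $\ell_1(-\la_2)$ fixed. Since $d\ge3$, this moves $L_0(\la_1)$ and $L_0(\la_2)$ independently along arbitrary loops of invertible matrices. So the sheets are permuted transitively, which proves the claim.

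When $\xi_2$ is close to $\xi_1$, join them by a short path. Since $A_k=O(1/u)$, the matrices $M_k$ of part (a) are rational and equal to $1$ at infinity. Pair the nearby points of \eqref{opendivisor}. Then the diagonal entries of $C$ are of order $|\la_1-\la_2|^{-1}$ and the others are bounded, so $C$ is invertible and $M_k$ is given by \eqref{dressing}. Thus (b) holds on a non-empty open subset of $\cZ$.

Each assertion of (b) says that certain meromorphic functions on $\cZ$ vanish, the brackets being computed at fixed $\la_1,\la_2$. These assertions therefore hold on all of $\cZ$, wherever the matrices $C$ are invertible. The degrees are unchanged because $M_k(\infty)=1$. \hfill$\square$

\medskip

Finally, we consider field theories. Let $\Phi(x)$ be a continuous $2\pi$-periodic vector of fields, with the current algebra bracket $\{F,G\}=W_\Phi(\nabla F,\nabla G)$, where
\begin{equation}
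W_\Phi(\alpha,\beta)=\oint\bigl(\Phi\cdot[\alpha,\beta]+c(\alpha,\beta)+k(\alpha,\dd_x\beta)\bigr)\,dx .
\label{current}
\end{equation}
Here $[\ ,\ ]$ is a finite-dimensional Lie bracket, $c$ is a 2-cocycle and $k$ is an invariant symmetric form. Observables are holomorphic functionals with gradients of class $C^1$. The Jacobi identity says that the cyclic sum of $W_\Phi([\alpha,\beta],\eta)$ vanishes.

Let the Lax matrix $\cL(x,u)$ be affine in $\Phi(x)$ and meromorphic in $u$. For matrix functions put $\langle a,b\rangle=\oint\tr(ab)\,dx$ and $D_ub=\dd_xb+[b,\cL(u)]$. We assume the Maillet bracket \cite{Ma}
\begin{equation}
\{\langle a,\cL(u)\rangle,\langle b,\cL(v)\rangle\}
=\langle a,D_uR(u,v)[b]\rangle-\langle b,D_vR(v,u)[a]\rangle
\label{maillet}
\end{equation}
with $R$ non-dynamical. It contains the non-ultralocal term $(R_{12}(u,v)+R_{21}(v,u))\delta'(x-y)$. The role of $L$ is now played by the monodromy $T(x,u)$ of $\dd_x\Psi=\cL\Psi$ from $x$ to $x+2\pi$. Its projector $P(x;\xi)$ is periodic and satisfies $D_vP=0$.

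We assume that, for some non-vanishing function $\varphi(v)$,
\[
A(x,u;\xi)=\varphi(v)R(u,v)[P(x;\xi)]
\]
has integral poles. This is so when the residues of $\varphi R$ are $\rho_j'(v)\theta_j$ and $\cL(\rho_j(v))=\theta_j\cL(v)$, where each $\theta_j$ is a conjugation, possibly composed with $a\mapsto-a^\top$. Equivariant (cyclotomic, trigonometric and elliptic) Lax matrices are covered in this way.

The basic example is $R=\varphi(v)^{-1}\cP/(u-v)$ with a rational twist function $\varphi=p/q$. Let $p,q$ be polynomials of degree at most $d$. Let $\cL=J/p$, where $J=\sum_{i=0}^dJ_i(x)u^i$ and $J_d$ is a fixed numerical matrix. The fields are $J_0,\dots,J_{d-1}$, and \eqref{maillet} becomes
\begin{equation}
\{\langle a,J(u)\rangle,\langle b,J(v)\rangle\}
=\Bigl\langle a,\frac{q(v)p(u)D_u-q(u)p(v)D_v}{u-v}\,b\Bigr\rangle .
\label{gaudin}
\end{equation}
If $q$ has $d$ simple roots, the values of $J$ at these roots are independent Kac--Moody currents. So \eqref{gaudin} is of the form \eqref{current} for such $q$, and for all $q$ by continuity. These are the phase spaces of the $gl(N)$ affine Gaudin models \cite{Vi,DLMV}. The choice $p=q=1$, $d=1$ gives the nonlinear Schr\"odinger bracket.

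\medskip\noindent{\bf Theorem 3.} {\it
{\rm(a)} The flow \eqref{flow} with $h=\varphi(v)\log\mu$ exists for short paths. Whenever it exists, it is canonical and acts by
\begin{equation}
\tilde\cL=M\cL M^{-1}+\dd_xM\,M^{-1}.
\label{fieldgauge}
\end{equation}
Here $M(x,u)$ is periodic in $x$ and is a Darboux matrix of $T(x,u)$ with divisor \eqref{divisor}.

\noindent{\rm(b)} For the bracket \eqref{gaudin}, take any simple points $\xi_1,\xi_2$ such that $\la_1\ne\la_2$ and neither is a root of $pq$. Let $\psi,\chi$ be the corresponding Bloch solutions of $\dd_x\psi=\cL(\la_1)\psi$ and $\dd_x\chi=-\chi\cL(\la_2)$. If $\chi\psi$ has no zeros, then \eqref{fieldgauge} with
\begin{equation}
M(x,u)=1-\frac{\la_1-\la_2}{u-\la_2}\,\frac{\psi\chi}{\chi\psi}
\label{fieldM}
\end{equation}
is a canonical transformation.}
\medskip

\noindent{\it Proof.} First order perturbation theory gives $\delta\log\mu=\langle P,\delta\cL(v)\rangle$. The projector $P$ is of class $C^1$ and depends holomorphically on the continuous field $\Phi$. So $\eta=\nabla h_t$ is a holomorphic map from $C^0$ to $C^1$, and its derivative $H:C^0\to C^1$ is symmetric.

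Write $W_\Phi(\alpha,\beta)=(\alpha,\Pi\beta)$, where $\Pi:C^1\to C^0$ and $(\ ,\ )$ is the integral pairing. The equation of motion $\dot\Phi=\Pi\eta$ is an ordinary differential equation in the Banach space $C^0$, so it is solvable for short paths.

Since the phase space is infinite-dimensional, we check canonicity directly. The linearized equation is
\[
(\alpha,\delta\dot\Phi)=([\alpha,\eta]-H\Pi\alpha,\,\delta\Phi).
\]
Gradients are therefore transported by $\dot\alpha=-[\alpha,\eta]+H\Pi\alpha$, which is a linear equation in $C^1$. For two of its solutions,
\begin{align*}
\frac d{dt}W_\Phi(\alpha,\beta)={}&W_\Phi([\alpha,\beta],\eta)+W_\Phi([\eta,\alpha],\beta)+W_\Phi([\beta,\eta],\alpha)\\
&+(H\Pi\alpha,\Pi\beta)-(H\Pi\beta,\Pi\alpha).
\end{align*}
The first line vanishes by the Jacobi identity, and the second by the symmetry of $H$. Hence the flow is canonical.

Now put $b=\varphi(v)P$ in \eqref{maillet}. The last term vanishes because $D_v$ is skew and $D_vP=0$. Thus $\{\cL(u),h\}=D_uA$, and hence $\{T(x,u),h\}=[A(x,u),T(x,u)]$. The Lemma, applied for each $x$, gives $M(x,u)$, and the equation for $\cL$ integrates to \eqref{fieldgauge}. This proves (a).

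For (b) we may assume $d\ge2$. Indeed, multiplying $p$, $q$ and $J$ by a common generic linear factor embeds the phase space as a Poisson subspace of a larger one. The manifold $\cZ$ of admissible triples $(\Phi,\xi_1,\xi_2)$ is connected, by the argument used for Theorem 2. This time the sheets are permuted by loops of constant fields, for which $T=\exp(2\pi\cL)$ and $\cL(\la_1),\cL(\la_2)$ are arbitrary. For $\xi_2$ close to $\xi_1$, part (a) and \eqref{dressing} give \eqref{fieldM}.

The continuation needs some care, because the condition that $\Delta=\chi\psi$ has no zeros on the circle may disconnect $\cZ$. We therefore clear denominators. Eliminate $\dd_x\psi$ and $\dd_x\chi$ from \eqref{fieldgauge} by their differential equations. Then $\tilde J(x,u)$ is affine in $\Phi(x)$, with coefficients that are polynomial in $\psi(x)$, $\chi(x)$ and $\Delta(x)^{-1}$. For fixed $x$ it is meromorphic on $\cZ$, so by continuation it is a polynomial in $u$ of the same form as $J$. Its coefficients define $\tilde\Phi(x)$.

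Since $\tilde\Phi$ depends only on the lines spanned by $\psi$ and $\chi$, we may compute its variation with $\delta\psi=\delta P(\xi_1)\psi$ and $\delta\chi=\chi\,\delta P(\xi_2)$. Varying $D_vP=0$ gives $D_v\delta P=[\delta\cL(v),P]$. So, for continuous $w$,
\[
\langle w,\delta P\rangle=\langle[y,P],\delta\cL(v)\rangle,
\]
where $y$ is the periodic solution of $D_vy=[P,[P,w]]$ satisfying $y=[P,[P,y]]$. This solution exists and is unique because $\mu$ is simple. It is of class $C^1$ and depends holomorphically on $\Phi$ and $w$. Thus the functionals $(\alpha,\tilde\Phi)$ have $C^1$ gradients, and the defect
\[
E(\alpha,\beta)=\{(\alpha,\tilde\Phi),(\beta,\tilde\Phi)\}-W_{\tilde\Phi}(\alpha,\beta)
\]
is a well-defined bilinear form in the test functions.

Take $\alpha,\beta$ of class $C^1$, each supported in a proper arc of the circle, where $\Delta$ is single-valued. For a large integer $s$, the value of this form on $(\Delta^s\alpha,\Delta^s\beta)$ contains no negative powers of $\Delta$. It is therefore holomorphic on all of $\cZ$, up to a non-zero factor coming from the normalization of $\psi$ and $\chi$. By (a) it vanishes on an open subset, hence everywhere. At a point where $\Delta$ has no zeros, $\Delta^s\alpha$ is an arbitrary test function on the arc. A partition of unity then gives $E=0$. \hfill$\square$
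\medskip

As an illustration, take the principal chiral model: $p=1-u^2$, $q=u^2$ and $J=j_1+uj_0$. By \eqref{gaudin}, the currents $j_1$ Poisson commute, and $\langle b,j_0\rangle$ generates the gauge transformation with parameter $-b$. Adjoin to $\Phi$ a matrix field $g(x)$ with
\[
\{g,\langle b,j_0\rangle\}=-bg,\qquad \{g,g\}=\{g,j_1\}=0.
\]
The bracket is still of the form \eqref{current}. The phase space of the model is the Poisson submanifold $j_1=\dd_xg\,g^{-1}$. We have $\{g,h\}=-Pg/v=A(x,0;\xi)\,g$, so the proof of Theorem 3 applies to the enlarged set of fields, with $\tilde g=M(x,0)g$.

For the group $U(N)$, choose a non-real $\la_1$, and put $\la_2=\bar\la_1$ and $\chi=\psi^\dagger$. Then $\chi\psi>0$, and $M$ is unitary for real $u$. Hence \emph{the Zakharov--Mikhailov dressing of the periodic principal chiral field is a real canonical transformation wherever the chosen Floquet multiplier is simple.}

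\section*{Discussion}

Sklyanin's theorem is recovered by removing the boundaries and the reflected points from the proof of Theorem 2 and taking $N=2$. The long calculation of \cite{S1} is replaced by the Lemma, which does not involve the regular part of the $r$-matrix. This is why dynamical, boundary and non-ultralocal terms cause no extra work.

The Lemma is related to the factorization method for Lax equations \cite{RS} and to its use in integrable discretization \cite{Su}. For non-integer $e_j$ the matrix $M$ would jump across the path, and one would face a Riemann--Hilbert problem. Integrality removes the jump, and no splitting of a loop algebra is needed.

The Lemma allows several terms of \eqref{poles} to sit at the same point, so the flow construction is not tied to $gl(N)$. For a semisimple Lie algebra and an $r$-matrix whose residue is the Casimir tensor, one can work in the adjoint representation. Given a coweight $w$, replace $h(\xi)$ by $\sum_\beta\beta(w)h(\xi_\beta)$, summed over the roots, whose eigenvalues are assumed simple. The residue $\sum_\beta\beta(w)P(\xi_\beta)$ then lies in the Lie algebra and has integer eigenvalues.

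Two limitations should be noted. For non-rational or dynamical $r$-matrices we obtain the BTs along those paths for which the flow exists; closed formulas valid on all branches are given here only in the rational case. Also, we have not considered divisors supported at multiple eigenvalues. It would be interesting to remove these restrictions, and to find Baxter $Q$-operators that quantize the transformations \eqref{gauge} for general boundaries.

\end{document}
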